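\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp exponents for injectivity]{Sharp exponents for injectivity in second-gradient Nonlinear Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 3$ and let $\Om\subset\rn$ be a bounded Lipschitz domain. We find all pairs $(q,a)$ for which every $f\in W^{2,q}(\Om,\rn)$ with $|J_f|^{-a}\in L^1(\Om)$ and with the boundary values of a homeomorphism is itself a homeomorphism. They are given by $\frac1a+\frac1q\leq\frac2{n-1}$ and $\frac1a+\frac nq\leq\frac{n+1}{n-1}$, except that $q=a=n-1$ has to be left out if $n\geq4$. For all other pairs a segment can be collapsed to a point.
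\end{abstract}

\maketitle

\section{Introduction}

A deformation $f:\Om\to\rn$ of an elastic body $\Om\subset\rn$ should be injective, because two material points cannot occupy the same place. In the second-gradient models that go back to Toupin \cite{T}, the stored energy
$$
\int_\Om\bigl(W(Df(x))+\Psi(D^2f(x))\bigr)\,dx
$$
typically controls the integrals of $|D^2f|^q$ and of $|J_f|^{-a}$, where $J_f=\det Df$, $1\leq q<\infty$ and $a>0$. We ask for which $q$ and $a$ this control and injective boundary data force $f$ to be injective. For $n=2$, Hencl and Mohanta \cite[Theorem 1.1]{HM} proved that the sharp condition is $\frac1a+\frac1q\leq1$. As they point out, their method gives no new injectivity result for $n\geq3$.

We answer the question in all the remaining dimensions. For $n\geq3$, call the pair $(q,a)$ \emph{admissible} if
\begin{equation}\label{adm}
\frac1a+\frac1q\leq\frac2{n-1}\qquad\text{and}\qquad\frac1a+\frac nq\leq\frac{n+1}{n-1},
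\end{equation}
and if in addition $(q,a)\neq(n-1,n-1)$ when $n\geq4$. The first inequality is the stronger one for $q>n-1$ and the second one for $q<n-1$.

\begin{thm}\label{main}
Let $n\geq3$ and let $(q,a)$ be admissible. Suppose that $\Om\subset\rn$ is a bounded Lipschitz domain and that $f_0:\overline\Om\to\rn$ is a homeomorphism onto its image. If $f\in W^{2,q}(\Om,\rn)$ has trace $f_0$ on $\partial\Om$ and $|J_f|^{-a}\in L^1(\Om)$, then $f$ is a homeomorphism of $\overline\Om$ onto $f_0(\overline\Om)$.
\end{thm}

\begin{thm}\label{sharp}
Let $n\geq3$, $1\leq q<\infty$ and $a>0$, and suppose that $(q,a)$ is not admissible. Then on every bounded domain $\Om\subset\rn$ there is a continuous $f\in W^{2,q}(\Om,\rn)$ with $J_f>0$ a.e.\ and $J_f^{-a}\in L^1(\Om)$ which is the identity near $\partial\Om$ and maps a segment to a point.
\end{thm}

In the physical dimension $n=3$ the exact condition is therefore
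$$
q\geq2\ \text{ and }\ a\geq\frac q{q-1},\qquad\text{or}\qquad\frac32<q<2\ \text{ and }\ a\geq\frac q{2q-3}.
$$
So for $q\geq2$ the planar theorem of \cite{HM} holds in $\R^3$ with the same exponents. This covers $f\in W^{2,2}$ with $1/J_f\in L^2$.

The first theorem of this kind is due to Healey and Kr\"omer \cite{HK}, who assumed $q>n$ and $(1-\frac nq)a\geq n$. For $n\geq3$ the best previous result known to us is that of Campbell, Hencl, Menovschikov and Schwarzacher \cite[Theorem 1.2]{CHMS}, which requires
\begin{equation}\label{old}
a>n-1\qquad\text{and}\qquad\frac1a+\frac nq<\frac n{n-1}.
\end{equation}
For $n=3$ this excludes every $q\leq2$ and every $a\leq2$. Condition \eqref{old} is used to place the distortion $|Df|^n/|J_f|$ in $L^p$ for some $p>n-1$. There are also openness theorems for $p=n-1$ under additional hypotheses, see \cite{HMa} and the recent paper \cite{DS}, but used in the same way they can add only boundary points to the range \eqref{old}. The mappings in Theorem \ref{sharp} are versions of the classical example of Ball \cite{B}, and related second-gradient examples are given in \cite[Section 5]{CHMS}. Our main contribution is the matching positive result.

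The boundary condition is needed only to know that almost every point has at most one preimage. We deduce Theorem \ref{main} from the following interior statement, where $N(f,E,y)$ is the number of points in $E\cap f^{-1}(y)$.

\begin{thm}\label{technical}
Let $n\geq3$, let $(q,a)$ be admissible and let $\Om\subset\rn$ be a domain. Suppose that $f\in W^{2,q}_{\loc}(\Om,\rn)$, $|J_f|^{-a}\in L^1_{\loc}(\Om)$ and
\begin{equation}\label{aeinj}
N(f,\Om,y)\leq1\quad\text{for a.e. }y\in\rn.
\end{equation}
Then $f$ is a homeomorphism of $\Om$ onto an open set.
\end{thm}

By the area formula, \eqref{aeinj} follows from the Ciarlet--Ne\v cas condition $\int_\Om|J_f|\leq|f(\Om)|<\infty$ of \cite{CN}. Hence the theorem also applies to problems without prescribed boundary values.

In contrast to \cite{CHMS} and \cite{HM}, we make no use of the distortion. If a fibre $f^{-1}(y)$ meets many parallel hyperplanes, then the Sobolev embedding on these hyperplanes shows that small balls around $y$ have large preimages. Such slicing is known from first order diameter estimates, see \cite{O} and \cite{DS}, and it is enough for $q<n-1$. For larger $q$, balls have to be replaced by thin neighbourhoods of a subspace, and one subspace must serve along the whole fibre. The new ingredient, Lemma \ref{lm-trans}, provides it. If $f$ glues two pieces of $\Om$ transversally, then it also glues their small translates, and this creates more critical points than the energy allows. So the images of $Df$ cannot turn freely along a fibre. The endpoint $n=3$, $q=a=2$ needs a quantitative form of this argument on every dyadic scale.

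\section{Proof of the Theorems}

Up to the end of the proof of Theorem \ref{technical}, $f$ satisfies the assumptions of that theorem. By \eqref{adm} we have $\frac1a+\frac1q\leq1$ and $q>\frac n2$. Matrices carry the operator norm.

We start with some standard facts. Since $q>\frac n2$, we have $f\in W^{1,p}_{\loc}$ for some $p>n$, and we always use the continuous representative. Such a mapping sends null sets to null sets and satisfies
\begin{equation}\label{area}
\int_E|J_f|\,dx=\int_{\rn}N(f,E,y)\,dy
\end{equation}
for measurable $E\subset\Om$. For open $P\Subset\Om$ it also satisfies
\begin{equation}\label{deg}
\deg(f,P,y)=\sum_{x\in P\cap f^{-1}(y)}\sgn J_f(x)\quad\text{for a.e. }y\notin f(\partial P),
\end{equation}
see \cite[Chapter 5]{FG}.

Let $G$ be the set of those Lebesgue points of $Df$ at which $f$ is classically differentiable, with derivative equal to the Lebesgue value. If $\frac n2<b<n$ and $b\leq q$, then outside a set of zero $b$-capacity $Df$ has Lebesgue points in the $L^{b^*}$ sense, where $b^*=\frac{nb}{n-b}>n$ \cite[Section 4.8]{EG}. By Morrey's inequality these points belong to $G$. Sets of zero $b$-capacity are $\haus^s$-null for $s>n-b$ \cite[Section 4.7]{EG}. Hence
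\begin{equation}\label{good}
\haus^{n-1}(\Om\setminus G)=0,\qquad\text{and}\qquad\haus^1(\Om\setminus G)=0\ \text{ if }q>n-1.
\end{equation}
If $q>n$, then $f\in C^1$ and $G=\Om$.

The next lemma does not use \eqref{aeinj}. The case $j=1$ and the assertion about the sign are \cite[Theorem 1.2]{HM}. The proof applies the argument of \cite{HK} on slices.

\begin{lemma}\label{lm-slice}
Let $j\in\{1,2\}$ satisfy $\frac1a+\frac jq\leq1$ and let $U\subset\rn$ be a $j$-dimensional subspace. Then for a.e.\ $w\in U^\perp$ there is no $x\in G\cap(w+U)$ with $\rank Df(x)\leq n-j$. Moreover, $J_f$ has the same nonzero sign a.e.\ in $\Om$.
\end{lemma}

\begin{proof}
It suffices to work in a cube $Q\Subset\Om$ which is the product of a cube in $U$ and a cube in $U^\perp$. The mollifications of $Df$ converge to $Df$ in $W^{1,q}(Q)$ and at each point of $G\cap Q$. By Fubini's theorem there is a subsequence such that, on almost every slice $Q_w=Q\cap(w+U)$, it converges in $W^{1,q}(Q_w)$ and $\int_{Q_w}|J_f|^{-a}\,d\haus^j<\infty$. Fix such a slice. Since $q>j$, the convergence on $Q_w$ is uniform and the limit $A$ belongs to $C^{0,1-j/q}(Q_w)$. It equals $Df$ a.e.\ on $Q_w$ and everywhere on $G\cap Q_w$.

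Suppose that $\rank A(x)\leq n-j$ for some $x\in Q_w$. For $\xi\in Q_w$ the $j$ smallest singular values of $A(\xi)$ are at most $|A(\xi)-A(x)|$, and the others are bounded. Thus
$$
|\det A(\xi)|\leq C|\xi-x|^{j(1-j/q)}.
$$
As $a(1-\frac jq)\geq1$, this contradicts the integrability of $|J_f|^{-a}$ on $Q_w$.

In particular, on almost every segment in $Q$ parallel to a given axis, $J_f$ agrees a.e.\ with a continuous function without zeros. So the distributional gradient of $\sgn J_f$ vanishes, and $\Om$ is connected.
\end{proof}

We use Brouwer's fixed point theorem in the following familiar form.

\begin{lemma}\label{lm-Br}
Let $L:X\to\rn$ be a linear isomorphism and let $K\subset X$ be compact and convex with $\overline B(0,\delta)\subset L(K)$. Then every continuous $\Phi:K\to\rn$ with $|\Phi-L|\leq\delta$ on $K$ has a zero.
\end{lemma}

\begin{proof}
The mapping $\xi\mapsto L^{-1}(L\xi-\Phi(\xi))$ sends $K$ into $K$, so it has a fixed point.
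\end{proof}

Our goal is to show that the set of double points
$$
\Sigma:=\{x\in\Om:\ f(x)=f(x')\text{ for some }x'\in\Om\setminus\{x\}\}
$$
is empty. First we check that it is small.

\begin{lemma}\label{lm-double}
If $x\in\Sigma\cap G$, then $\rank Df(x)\leq n-1$. For every direction, almost every line in this direction misses $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $x\in G$, $Df(x)$ is invertible and $f(x')=f(x)$ with $x'\neq x$. Apply Lemma \ref{lm-Br} to $L=Df(x)$ and $\Phi(\xi)=f(x+\xi)-y$ with $y$ close to $f(x)$. It shows that the image of a small closed ball $B$ centred at $x$, with $x'\notin B$, contains a neighbourhood of $f(x)$. By continuity there is a ball $B'$ centred at $x'$ and disjoint from $B$ with $f(B')\subset f(B)$. Now \eqref{aeinj} gives $|f(B')|=0$, and so $J_f=0$ a.e.\ in $B'$ by \eqref{area}. This is impossible. The second assertion follows from the first, \eqref{good} and Lemma \ref{lm-slice} with $j=1$.
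\end{proof}

\begin{lemma}\label{lm-trans}
Let $x,x'\in G$ be distinct points such that
\begin{equation}\label{trans}
f(x)=f(x')\quad\text{and}\quad\im Df(x)+\im Df(x')=\rn.
\end{equation}
Then
\begin{enumerate}
\item[(i)] $Df(x)$ and $Df(x')$ have rank at most $n-2$;
\item[(ii)] if $q>n$ and $\frac1a+\frac2q\leq1$, they have rank at most $n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rank Df(x')=n-j$, where $j\geq1$ by Lemma \ref{lm-double}. By symmetry it is enough to exclude $j=1$ in (i) and $j=2$ in (ii). By \eqref{trans} there are subspaces $U$ and $U'$ of dimensions $j$ and $n-j$ such that
$$
L(u,u'):=Df(x)u-Df(x')u'
$$
is an isomorphism of $U\times U'$ onto $\rn$. Put $K_\delta=\{(u,u'):|u|\leq\delta,\ |u'|\leq\delta\}$ and fix $c>0$ with $\overline B(0,2c\delta)\subset L(K_\delta)$ for all $\delta>0$. For $w\in U^\perp$ let
$$
\Phi_w(u,u'):=f(x+w+u)-f(x'+u').
$$
If $\delta<\frac13|x-x'|$ is small, then differentiability gives $|\Phi_0-L|\leq c\delta$ on $K_\delta$. By uniform continuity there is $\delta_1\in(0,\delta)$ such that $|\Phi_w-L|\leq2c\delta$ on $K_\delta$ whenever $|w|<\delta_1$. For each such $w$, Lemma \ref{lm-Br} gives distinct points $x_w$ and $x_w'$ with
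$$
x_w\in w+x+U,\quad|x_w-x|\leq2\delta,\quad|x'_w-x'|\leq\delta,\quad f(x_w)=f(x'_w).
$$

If $j=1$, then all lines of an open family of parallel lines meet $\Sigma$, contrary to Lemma \ref{lm-double}. This proves (i).

Let $j=2$ under the assumptions of (ii). Now $Df$ is continuous, so for small $\delta$ every pair $x_w,x'_w$ again satisfies \eqref{trans}. By (i), $\rank Df(x_w)\leq n-2$ for all $|w|<\delta_1$. This contradicts Lemma \ref{lm-slice} with $j=2$.
\end{proof}

We combine this with a classical fact from linear algebra.

\begin{lemma}\label{lm-lin}
Let $\mathcal V$ be a family of $k$-dimensional subspaces of $\rn$, $1\leq k<n$, any two of which intersect in dimension at least $k-1$. Then all of them lie in one subspace of dimension $k+1$, or all of them contain one subspace of dimension $k-1$.
\end{lemma}

\begin{proof}
We may assume that there are distinct $V_1,V_2\in\mathcal V$. Put $W=V_1\cap V_2$ and $H=V_1+V_2$. If $V\in\mathcal V$ does not contain $W$, then $V\cap V_1$ and $V\cap V_2$ are different hyperplanes of $V$, and so $V\subset H$. Suppose that $V_3\not\supset W$ and $V_4\not\subset H$ for some $V_3,V_4\in\mathcal V$. Then $V_3\subset H$ and $V_4\cap H=W$. Hence $V_3\cap V_4\subset V_3\cap W$ has dimension less than $k-1$, a contradiction.
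\end{proof}

The penalisation of compression enters through the following standard estimate.

\begin{lemma}\label{lm-vol}
If $E\Subset\Om$ and $S\subset\rn$ are Borel sets with $f(E)\subset S$, then
\begin{equation}\label{vol}
|E|^{1+a}\leq|S|^a\int_E|J_f|^{-a}\,dx.
\end{equation}
Consequently, for a fixed open set $Q\Subset\Om$,
\begin{equation}\label{smallo}
|Q\cap f^{-1}(S)|=o\bigl(|S|^{\frac a{1+a}}\bigr)\quad\text{as }|S|\to0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{area} and \eqref{aeinj} we have $\int_E|J_f|\leq|S|$, and H\"older's inequality gives \eqref{vol}. For $E=Q\cap f^{-1}(S)$ this shows that $|E|\to0$. Hence the integral in \eqref{vol} tends to zero as well.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{lm-fibre}
For every $y\in\rn$, the projection of $f^{-1}(y)$ to each coordinate axis has zero length.
\end{lemma}

\begin{proof}
Suppose that this fails, say for the last axis. Write $x=(z,t)\in\R^{n-1}\times\R$ and let $B$ be the unit ball of $\R^{n-1}$. After localising, translating and scaling we may assume that $y=0$, that $Q:=3B\times(-3,3)\Subset\Om$, and that the compact set $F=f^{-1}(0)\cap(\overline B\times[-1,1])$ projects onto a set $T\subset\R$ with $|T|>0$. As $F$ is compact, there is a Borel selection $T\ni t\mapsto x_t=(z_t,t)\in F$, see \cite[Theorem 12.13]{Ke}. Put
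$$
g_t(z):=f(z_t+z,t),\qquad z\in\overline B.
$$
By Fubini's theorem $f(\cdot,t)\in W^{2,q}(3B)$ for a.e.\ $t$. Replacing $T$ by a Borel subset of positive measure, we obtain $M<\infty$ such that
\begin{equation}\label{gt}
g_t(0)=0\quad\text{and}\quad\|g_t\|_{W^{2,q}(B)}\leq M\quad\text{for all }t\in T.
\end{equation}
The positive constants below may depend on $M$ and $|T|$, but not on $t$ or on the scale.

If $q=n-1$ and $a>n-1$, then both inequalities in \eqref{adm} are strict and we may slightly decrease $q$. So there are three cases to consider.

\medskip
\noindent\emph{Case 1: $q<n-1$.} Let $\beta=2-\frac{n-1}q\in(0,1)$. By \eqref{gt} and the Sobolev embedding, $|g_t(z)|\leq C|z|^\beta$. For $S_r=\overline B(0,Cr^\beta)\subset\rn$, Fubini's theorem and \eqref{smallo} give
$$
cr^{n-1}\leq|Q\cap f^{-1}(S_r)|=o\bigl(r^{n\beta\frac a{1+a}}\bigr)\quad\text{as }r\to0.
$$
The second inequality in \eqref{adm} is equivalent to $n\beta\frac a{1+a}\geq n-1$, so this is a contradiction.

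\medskip
\noindent\emph{Case 2: $q>n-1$.} Let $\gamma=1-\frac{n-1}q\in(0,1)$. The first inequality in \eqref{adm} is equivalent to
\begin{equation}\label{agamma}
\frac a{1+a}\geq\frac{n-1}{n+\gamma}.
\end{equation}
By \eqref{gt} the mappings $g_t$ are bounded in $C^{1,\gamma}(\overline B)$. With $A_t:=Dg_t(0)$ we thus have
\begin{equation}\label{taylor}
|A_t|\leq C\quad\text{and}\quad|g_t(z)-A_tz|\leq C|z|^{1+\gamma}.
\end{equation}
Using \eqref{good} we shrink $T$, keeping $|T|>0$, so that $x_t\in G$ for all $t\in T$ and all the spaces $V_t:=\im Df(x_t)$ have the same dimension $k$. Clearly $\im A_t\subset V_t$, and $k\leq n-1$ by Lemma \ref{lm-double}.

We claim that there are an orthogonal projection $\Pi$ in $\rn$ of rank $j\geq1$ and an integer $l\geq0$ such that
\begin{equation}\label{jl}
\dim\Pi V_t\leq l\ \text{ for all }t\in T\qquad\text{and}\qquad l(n+\gamma)\leq(n-1)(j-1).
\end{equation}

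(a) Let $k=n-1$. By Lemma \ref{lm-trans}(i) all $V_t$ are the same hyperplane. We project onto its normal and take $(j,l)=(1,0)$.

(b) Let $k\leq n-3$. We take the identity and $(j,l)=(n,k)$, noting that $(n-3)(n+1)<(n-1)^2$.

(c) Let $k=n-2$, and let $n=3$ or $q\leq n$. We take the identity and $(j,l)=(n,n-2)$. The inequality in \eqref{jl} reduces to $(n-2)\gamma\leq1$. This is clear for $n=3$, and for $q\leq n$ it follows from $\gamma\leq\frac1n$.

(d) Let $k=n-2$, $n\geq4$ and $q>n$. Then $\frac1a+\frac2q\leq\frac2{n-1}+\frac1n<1$. By Lemma \ref{lm-trans}(ii) we have $V_s+V_t\neq\rn$, and hence $\dim(V_s\cap V_t)\geq n-3$, for all $s,t\in T$. We apply Lemma \ref{lm-lin}. If all $V_t$ lie in one hyperplane, we take $(j,l)=(1,0)$ as in (a). Otherwise they all contain one subspace $W$ of dimension $n-3$. Then we project onto $W^\perp$ and take $(j,l)=(3,1)$, noting that $n+\gamma\leq2(n-1)$.

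This proves the claim. For $0<r<1$ and a large constant $C_1$ put
$$
S_r=\{y\in\rn:\ |y|\leq C_1r,\ |\Pi y|\leq C_1r^{1+\gamma}\},
$$
so that $|S_r|\leq Cr^{n+j\gamma}$. By \eqref{taylor}, $g_t$ maps the set
$$
\{z\in\R^{n-1}:\ |z|\leq r,\ \dist(z,\ker\Pi A_t)\leq r^{1+\gamma}\}
$$
into $S_r$. Since $\ker\Pi A_t$ has codimension at most $l$, this set has measure at least $cr^{n-1+l\gamma}$. By Fubini's theorem, \eqref{smallo} and \eqref{agamma},
$$
cr^{n-1+l\gamma}\leq|Q\cap f^{-1}(S_r)|=o\Bigl(r^{\frac{(n+j\gamma)(n-1)}{n+\gamma}}\Bigr)\quad\text{as }r\to0.
$$
This is a contradiction, because \eqref{jl} gives
$$
\frac{(n+j\gamma)(n-1)}{n+\gamma}=n-1+\gamma\,\frac{(n-1)(j-1)}{n+\gamma}\geq n-1+l\gamma.
$$

\medskip
\noindent\emph{Case 3: $n=3$ and $q=a=2$.} Now $g_t$ need not be differentiable at the origin, and we work on all dyadic scales.

\smallskip
\emph{Step 1: linear approximation.} Let $r_i=2^{-i}$ and $B_i=r_iB\subset\R^2$. Let $A_{t,i}$ be the mean value of $Dg_t$ over $B_i$ and put
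$$
e_{t,i}:=r_i^{-1/3}\|D^2g_t\|_{L^{3/2}(B_i)}.
$$
Both are Borel functions of $t$. The Sobolev--Poincar\'e inequality gives
$\|Dg_t(r_i\,\cdot)-A_{t,i}\|_{L^6(B)}\leq Ce_{t,i}$. Hence $|A_{t,i+1}-A_{t,i}|\leq Ce_{t,i}$ and, by Morrey's inequality and $g_t(0)=0$,
\begin{equation}\label{approx0}
|r_i^{-1}g_t(r_iv)-A_{t,i}v|\leq C_0e_{t,i}\quad\text{for }v\in\overline B.
\end{equation}
H\"older's inequality on the annuli $B_m\setminus B_{m+1}$ shows that
$$
e_{t,i}\leq C\sum_{m\geq i}2^{-(m-i)/3}\|D^2g_t\|_{L^2(B_m\setminus B_{m+1})}.
$$
By Young's convolution inequality $\sum_ie_{t,i}^2\leq CM^2$. The Cauchy--Schwarz inequality then gives $|A_{t,i}|\leq C\sqrt i$ for $i\geq1$. For $i\geq1$ define
$$
\eps_i:=C_0\Bigl(\frac1{i^2}+\frac2{|T|}\int_Te_{t,i}^2\,dt\Bigr)^{1/2},\qquad T_i:=\{t\in T:\ C_0e_{t,i}\leq\eps_i\}.
$$
By the above and Chebyshev's inequality,
\begin{equation}\label{eps}
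\sum_i\eps_i^2<\infty\qquad\text{and}\qquad|T_i|\geq\tfrac12|T|.
\end{equation}

In Steps 2 and 3 we fix $i$ and write $r=r_i$, $\eps=\eps_i$ and $A_t=A_{t,i}$. Then \eqref{approx0} gives
\begin{equation}\label{approx}
|r^{-1}g_t(rv)-A_tv|\leq\eps\quad\text{for }t\in T_i,\ v\in\overline B.
\end{equation}
Let $\Lambda=C\sqrt i$, with $C$ independent of $i$ and so large that $\eps\leq\Lambda$ and $|A_t|\leq\Lambda$ for all $t\in T$. Put
$$
\sigma_t:=\min_{|v|=1}|A_tv|,\qquad\mu:=\max\Bigl\{\eps,\ \sup_{t\in T_i}\sigma_t\Bigr\}\leq\Lambda.
$$

\smallskip
\emph{Step 2: a common plane.} We claim that there is a two-dimensional subspace $V\subset\R^3$ such that
\begin{equation}\label{plane}
\dist(A_tv,V)\leq24\eps\quad\text{whenever }t\in T_i,\ v\in\overline B\text{ and }|A_tv|\leq2\mu.
\end{equation}
If $\mu\leq12\eps$, any $V$ will do. Otherwise we choose $s\in T_i$ with $\sigma_s\geq\mu/2$ and set $V=\im A_s$. Suppose that \eqref{plane} fails for some $t$ and $v$. Then $t\neq s$, $v\neq0$, and
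$$
L(\tau,u):=\tau A_tv-A_su
$$
is an isomorphism of $\R\times\R^2$ onto $\R^3$. If $|L(\tau,u)|\leq3\eps$, then $|\tau|\dist(A_tv,V)\leq3\eps$. Thus $|\tau|\leq\frac18$ and
$$
\frac\mu2|u|\leq|A_su|\leq3\eps+\frac{2\mu}8\leq\frac\mu2.
$$
This shows that $\overline B(0,3\eps)\subset L(K)$ for $K=[-1,1]\times\overline B$. For small $w\in\R^3$ define
$$
\Phi_w(\tau,u):=\frac1r\Bigl(f\bigl(x_t+w+(r\tau v,0)\bigr)-f\bigl(x_s+(ru,0)\bigr)\Bigr),\qquad(\tau,u)\in K.
$$
By \eqref{approx} we have $|\Phi_0-L|\leq2\eps$. By uniform continuity $|\Phi_w-L|\leq3\eps$ for all sufficiently small $w$, and then $\Phi_w$ has a zero by Lemma \ref{lm-Br}. If $|w|<|t-s|$, the two arguments of $f$ are different. So every line with direction $(v,0)$ that passes close enough to $x_t$ meets $\Sigma$. This contradicts Lemma \ref{lm-double} and proves \eqref{plane}.

\smallskip
\emph{Step 3: the energy on one scale.} Consider the Borel set
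$$
E_i:=\bigl\{(z_t+rv,t):\ t\in T_i,\ \tfrac12<|v|<1,\ |A_tv|\leq2\mu\bigr\}\subset Q.
$$
For $t\in T_i$ there is a unit vector $v_t$ with $|A_tv_t|=\sigma_t\leq\mu$. Every $v\in B$ within distance $\mu/\Lambda$ of the line $\R v_t$ satisfies $|A_tv|\leq2\mu$. With \eqref{eps} this gives $|E_i|\geq cr^2\mu/\Lambda$. By \eqref{approx} and \eqref{plane},
$$
f(E_i)\subset\{y\in\R^3:\ |y|\leq3\mu r,\ \dist(y,V)\leq25\eps r\},
$$
and the last set has measure at most $Cr^3\mu^2\eps$. Now \eqref{vol} and $\mu\leq\Lambda$ yield
\begin{equation}\label{scale}
\int_{E_i}|J_f|^{-2}\,dx\geq c\,\frac{(r^2\mu/\Lambda)^3}{(r^3\mu^2\eps)^2}=\frac c{\Lambda^3\mu\eps^2}\geq\frac{c'}{i^2\eps_i^2}.
\end{equation}

\smallskip
\emph{Step 4: summation.} The sets $E_i\subset Q$ are pairwise disjoint, so \eqref{scale} implies $\sum_ii^{-2}\eps_i^{-2}<\infty$. Together with \eqref{eps} we obtain
$$
\sum_i\frac2i\leq\sum_i\Bigl(\eps_i^2+\frac1{i^2\eps_i^2}\Bigr)<\infty,
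$$
which is the desired contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{technical}}]
We pass from small fibres to openness by the usual degree argument, compare \cite{TY}. By Lemma \ref{lm-slice} and \eqref{deg}, for open $P\Subset\Om$,
\begin{equation}\label{degN}
|\deg(f,P,y)|=N(f,P,y)\quad\text{for a.e. }y\notin f(\partial P).
\end{equation}
Let $x_0\in\Om$ and $y_0=f(x_0)$. By Lemma \ref{lm-fibre} there are arbitrarily small open boxes $P\ni x_0$ whose faces miss $f^{-1}(y_0)$. Take a ball $B'$ centred at $y_0$ and disjoint from $f(\partial P)$. The degree is constant on $B'$, so by \eqref{degN} and \eqref{area}
$$
|\deg(f,P,y_0)|\,|B'|=\int_{P\cap f^{-1}(B')}|J_f|\,dx>0.
$$
Hence $B'\subset f(P)$, and $f$ is open.

If two different points had the same image, then the images of disjoint neighbourhoods of these points would share a nonempty open set, contrary to \eqref{aeinj}. So $f$ is continuous, open and injective.
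\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Since $\Om$ is Lipschitz and $q>\frac n2$, $f$ extends to a mapping in $W^{1,p}(\rn,\rn)$ with $p>n$. Therefore $f\in C(\overline\Om,\rn)$, $f=f_0$ everywhere on $\partial\Om$, $|f(\partial\Om)|=0$, and \eqref{deg} holds for $P=\Om$. Lemma \ref{lm-slice} did not use \eqref{aeinj}, so \eqref{degN} also holds for $P=\Om$.

The degree depends only on the boundary values. The degree of the homeomorphism $f_0$ is $\pm1$ on $f_0(\Om)$ and $0$ outside $f_0(\overline\Om)$. Hence $f_0(\Om)\subset f(\Om)$ and
$$
N(f,\Om,y)=\chi_{f_0(\Om)}(y)\quad\text{for a.e. }y\in\rn.
$$
By Theorem \ref{technical}, $f$ is open and injective in $\Om$. The open set $f(\Om)\setminus f_0(\overline\Om)$ has measure zero, so it is empty. By invariance of domain, $f_0^{-1}(f(\Om))$ is an open subset of $\rn$ contained in $\overline\Om$. As $\Om$ is Lipschitz, it is contained in $\Om$. Thus $f(\Om)=f_0(\Om)$, and this set is disjoint from $f(\partial\Om)=f_0(\partial\Om)$. So $f$ is a continuous bijection of the compact set $\overline\Om$ onto $f_0(\overline\Om)$.
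\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
By scaling and translation it is enough to construct a mapping of $\rn$ which is the identity outside a bounded set and has the other properties locally. Write $x=(z,t)\in\R^{n-1}\times\R$ and $r=|z|$.

Fix a smooth nondecreasing function $h$ with $h=0$ on $[-1,1]$ and $h(t)=t$ for $|t|\geq2$. Fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $[-2,2]$ and $\eta(t)=0$ for $|t|\geq3$. Let $\rho$ and $\psi$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $\rho(0)=\psi(0)=0$ and
$$
\rho'\geq c>0\ \text{ and }\ 0<\psi\leq1\ \text{ on }(0,\infty),\qquad\rho(r)=r\ \text{ and }\ \psi(r)=1\ \text{ for }r\geq1.
$$
We specify them near zero below. Put $u(z)=\rho(r)z/r$, $u(0)=0$, $v(z)=\psi(r)$ and
$$
f(z,t):=\Bigl(\eta(t)u(z)+(1-\eta(t))z,\ \ v(z)t+(1-v(z))h(t)\Bigr).
$$
This mapping is continuous, it is the identity if $r\geq1$ or $|t|\geq3$, and it sends $\{0\}\times[-1,1]$ to the origin.

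For $|t|>2$ the last component equals $t$. The first $n-1$ components form a radial mapping of $z$ whose profile has derivative at least $\min\{c,1\}$. So $J_f$ is bounded below there by a positive constant. For $|t|<2$ the first $n-1$ components do not depend on $t$, and
$$
J_f=\rho'\Bigl(\frac\rho r\Bigr)^{n-2}\bigl(\psi+(1-\psi)h'\bigr)\geq\rho'\Bigl(\frac\rho r\Bigr)^{n-2}\psi=:m(r)>0.
$$
Almost every line in $\R^{n-1}$ parallel to a given axis misses the origin. By the ACL characterization, $u$ and $v$, and hence $f$, belong to $W^{2,q}_{\loc}$ as soon as the classical first and second derivatives of $u$ and $v$ are $q$-integrable near the origin. It remains to arrange this together with
\begin{equation}\label{need}
\int_0^1m(r)^{-a}r^{n-2}\,dr<\infty.
\end{equation}
In each case below, the bound given for the second derivatives near the origin also holds for the first derivatives.

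\smallskip
\emph{The first inequality in \eqref{adm} fails.} Then we can choose $\beta$ with
$$
\max\Bigl\{0,2-\frac{n-1}q\Bigr\}<\beta<\frac{n-1}a.
$$
Take $\rho(r)=r$ and $\psi(r)=r^\beta$ near zero. There $u(z)=z$, and $|D^2v|\leq Cr^{\beta-2}$ is $q$-integrable. Since $m=r^\beta$, \eqref{need} holds.

\smallskip
\emph{The first inequality holds and the second fails.} Subtracting them we get $q<n-1$, and we can choose $\beta$ with
$$
\max\Bigl\{0,2-\frac{n-1}q\Bigr\}<\beta<\min\Bigl\{1,\frac{n-1}n\Bigl(1+\frac1a\Bigr)\Bigr\}.
$$
Take $\rho(r)=\psi(r)=r^\beta$ near zero. Then $|D^2u|+|D^2v|\leq Cr^{\beta-2}$ is $q$-integrable. Moreover $m=\beta r^{n\beta-n+1}$ and $a(n\beta-n+1)<n-1$, which gives \eqref{need}.

\smallskip
\emph{The pair $q=a=n-1$ with $n\geq4$.} Write $\ell=\log\frac1r$ and take $\rho(r)=r\ell^{1/2}$ and $\psi(r)=r\ell^{-1/2}$ near zero. There $u(z)=z\ell^{1/2}$ and
$$
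|D^2u|+|D^2v|\leq Cr^{-1}\ell^{-1/2},\qquad m(r)\geq\tfrac12r\ell^{(n-2)/2}.
$$
So we need the convergence at zero of
$$
\int\frac{dr}{r\,\ell^{(n-1)/2}}\qquad\text{and}\qquad\int\frac{dr}{r\,\ell^{(n-1)(n-2)/2}}.
$$
Both integrals converge because $n\geq4$.
\end{proof}

\end{document}
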